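\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[numbers,sort]{natbib}

\newcommand{\pos}{\mathrm{pos}}
\newcommand{\wel}{\mathrm{Wel}}
\newcommand{\rev}{\mathrm{Rev}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xhdr}[1]{\medskip\noindent{\bf #1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Optimal Use of Inaccurate Signals in Auto-bidding Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An auctioneer sells ad positions to a mixture of value maximizers and utility maximizers with return on spend constraints, and knows each value up to a factor $\gamma\in(0,1)$. Balseiro, Deng, Mao, Mirrokni and Zuo (2021) showed that, at all undominated bids, VCG with reserves and boosts obtains a $(1+\gamma)/2$ fraction of the optimal welfare and collects a $\gamma$ fraction of it as revenue. We give a truthful randomized auction that strictly improves both guarantees at once, for every $\gamma$. Its welfare guarantee is $\rho^*=1-a(1-\gamma)$, where $a\in(0,1/2)$ solves $\rho^*-a=(1-a)\rho^*\gamma^a$, and its revenue guarantee is $\rho^*\gamma^a$. We then prove that no anonymous auction format with finitely many messages, truthful or not, has a better welfare guarantee. More generally, we determine the best revenue guarantee compatible with each welfare guarantee of at least $(1+\gamma)/2$. We also show that randomization is necessary for any improvement.
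\end{abstract}

\section{Introduction}

An auto-bidder buys ad slots on behalf of an advertiser, subject to a return on spend (ROS) constraint that applies to all of its auctions together. It can therefore accept a loss in one auction if it has a surplus in another. This lets a bidder with a low value displace one with a high value, and the VCG auction can lose half of the optimal welfare as a result~\citep{ABM19,DMMZ21}.

\citet{BDMMZ21} showed that inaccurate signals of the values repair part of the loss. If the signals are accurate to a factor $\gamma$, using them as reserve prices and additive boosts guarantees welfare $\frac{1+\gamma}{2}\wel(\opt)$ and revenue $\gamma\,\wel(\opt)$. This holds for any mixture of bidder types and at any undominated bids that satisfy the constraints. Their examples show that the analysis of those auctions is tight. It remained unknown whether another auction could make better use of the same signals.

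We answer this question. In the bad instances, a bidder wins cheaply where she has no competition and spends the surplus on overbidding elsewhere. A higher reserve would reduce her surplus but would exclude bidders with low values. A random reserve trades these two effects against each other. Under competition, however, the winner may be displacing a better bidder, so she must be served, and charged, more often. Our auction ranks by bids, uses no boosts, and shows each ad with a probability that meets both requirements.

\subsection{Our results}

For $\rho\in[\frac{1+\gamma}{2},1]$ and $R\in[0,1]$, define
\begin{equation}\label{eq:J}
a=\frac{1-\rho}{1-\gamma},\qquad
\bar w=\min\Big\{\frac{1-\rho}{1-a},\,1-R\Big\},\qquad
J(\rho,R)=\int_0^{\bar w}\frac{dw}{\max\{\rho-aw,\,R\}}.
\end{equation}
A format \emph{guarantees} $(\rho,R)$ if welfare is at least $\rho\,\wel(\opt)$ and revenue is at least $R\,\wel(\opt)$ at all undominated bids that satisfy the ROS constraints. Section~\ref{sec:prelim} has the definitions.

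\begin{theorem}\label{thm:main}
Let $\gamma\in(0,1)$, $\rho\in[\frac{1+\gamma}{2},1]$ and $R\in[0,1]$.
\begin{enumerate}
\item[(i)] If $J(\rho,R)\ge\ln(1/\gamma)$, then a truthful randomized position auction guarantees $(\rho,R)$, and finite anonymous formats come arbitrarily close to this guarantee.
\item[(ii)] If $J(\rho,R)<\ln(1/\gamma)$, then no finite anonymous format, truthful or not, guarantees $(\rho,R)$.
\end{enumerate}
\end{theorem}

The optimal welfare guarantee is thus the root $\rho^*$ of $J(\rho,0)=\ln(1/\gamma)$. It comes with the revenue guarantee $R^*=\rho^*\gamma^a$, and for every $\gamma\in(0,1)$,
\begin{equation}\label{eq:improve}
\rho^*>\max\Big\{\frac{1+\gamma}{2},\ \frac12+\frac{\sqrt\gamma}{8}\Big\},
\qquad
R^*>\max\Big\{\gamma,\ \frac{\sqrt\gamma}{2}\Big\}.
\end{equation}
If only revenue matters, the optimal guarantee is $1/(1+\ln(1/\gamma))$. Table~\ref{tab:results} gives numerical values. Our auctions are randomized, so welfare, revenue and the ROS constraints are taken in expectation. Randomization cannot be avoided: Corollary~\ref{cor:det} shows that both bounds of~\citep{BDMMZ21} are optimal without it.

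\begin{table}[h]
\centering
\caption{Guarantees (welfare, revenue) as fractions of the optimal welfare, rounded.}
\label{tab:results}
\smallskip
\begin{tabular}{cccc}
\toprule
$\gamma$ & Reserve and boost~\citep{BDMMZ21} & Optimal welfare (Cor.~\ref{cor:wel}) & Optimal revenue (Cor.~\ref{cor:rev})\\
\midrule
$0.1$ & $(0.550,\ 0.100)$ & $(0.575,\ 0.194)$ & $(0.303,\ 0.303)$\\
$0.3$ & $(0.650,\ 0.300)$ & $(0.672,\ 0.382)$ & $(0.454,\ 0.454)$\\
$0.5$ & $(0.750,\ 0.500)$ & $(0.763,\ 0.549)$ & $(0.591,\ 0.591)$\\
$0.7$ & $(0.850,\ 0.700)$ & $(0.855,\ 0.720)$ & $(0.737,\ 0.737)$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Work}

The efficiency of auto-bidding auctions was first studied by \citet{ABM19}, and \citet{DMMZ21} introduced boosts based on exact values. See~\citep{survey} for a survey. The closest work is~\citep{BDMMZ21}. We take from it the model, the solution concept, and two proof ideas: splitting a position auction into layers, and bounding a weighted sum of welfare and revenue.

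Later work on inaccurate signals treats first-price auctions~\citep{FPA24,CKK25} and guarantees for individual bidders~\citep{DGJ22}. For value maximizers, the equilibrium guarantee of the first-price auction with reserves is $1/(2-\gamma)$. \citet{AGPS26} prove that, in second-price auctions with signals as reserves, approximating the best equilibrium within any constant factor below $2/(1+\gamma)$ is NP-hard. To our knowledge, $(1+\gamma)/2$ and $\gamma$ have remained the best guarantees in the model of~\citep{BDMMZ21}.

Without signals, \citet{Mehta22} and \citet{LMP23} showed that randomization improves equilibrium welfare for two bidders. Mehta also showed that anonymous truthful auctions cannot beat $1/2$ as the number of bidders grows. Our hard instances follow the pattern of these works and of~\citep{ABM19,BDMMZ21}, in which uncontested auctions finance contested ones. The additional difficulty here is to make such bids undominated in an arbitrary format.

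For quasi-linear buyers with values in a known interval, random prices are a standard tool. The revenue ratio $1/(1+\ln(1/\gamma))$ for a single buyer is known~\citep{EM10}, and single-item auctions with several buyers are studied in~\citep{ABB23,CK24}. Corollary~\ref{cor:rev} extends that ratio to position auctions with auto-bidders and bidder-specific intervals.

\section{Preliminaries}\label{sec:prelim}

\xhdr{Position Auctions.}
Finitely many bidders take part in finitely many auctions. Auction $j$ has $s_j$ slots with normalizers $\pos_{j,1}\ge\dots\ge\pos_{j,s_j}>\pos_{j,s_j+1}=0$. Bidder $i$ has value $v_{i,j}\,\pos_{j,k}$ for slot $k$ and receives at most one slot in each auction. Her \emph{allocation} $x_{i,j}$ is the expected normalizer of the slot she receives, and $p_{i,j}\ge0$ is her expected payment. Put $\wel_i=\sum_jv_{i,j}x_{i,j}$ and $\rev_i=\sum_jp_{i,j}$, and let $\wel$ and $\rev$ be the sums over bidders. The largest possible welfare is $\wel(\opt)$.

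\xhdr{Inaccurate signals.}
Fix $\gamma\in(0,1)$ and write $H=1/\gamma$. As in~\citep{BDMMZ21}, for each positive value the auctioneer sees a signal $\sigma_{i,j}\in[\gamma v_{i,j},v_{i,j})$. Equivalently, $v_{i,j}\in(\sigma_{i,j},H\sigma_{i,j}]$. A bidder with value zero has signal zero and is not a \emph{participant} in that auction.

\xhdr{Bidders.}
Bidder $i$ has a parameter $\lambda_i\in[0,1]$ unknown to the auctioneer. She maximizes $\wel_i-\lambda_i\rev_i$ subject to her \emph{surplus} $\wel_i-\rev_i$ being nonnegative. An outcome with nonnegative surplus is \emph{feasible} for her.

\xhdr{Solution Concept.}
Let a bidder's payoff be her objective at feasible outcomes and $-\infty$ otherwise. One bid vector \emph{dominates} another if its payoff is at least as large against all bids of the others, and strictly larger against some. Let $\Theta$ be the set of profiles in which every bid vector is undominated and every bidder's outcome is feasible. This is the solution concept of~\citep{BDMMZ21}.

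\xhdr{Auction Formats.}
A \emph{format} is a rule that is run separately in each auction. Given the normalizers and the participants' signals, it specifies a set of messages for each participant and maps messages to a random assignment and payments. Messages generalize bids, and $\Theta$ is defined in the same way for them. Every participant has a message $\bot$ that gives her no allocation and no payment. A format \emph{guarantees} $(\rho,R)$ if, for all instances, signals and parameters $\lambda_i$, every profile in $\Theta$ satisfies
\[
\wel\ge\rho\,\wel(\opt)\qquad\text{and}\qquad\rev\ge R\,\wel(\opt).
\]
A format is \emph{anonymous} if renaming the participants, together with their signals and messages, renames the outcome. It is \emph{finite} if all message sets are finite. Some condition of the latter kind is needed in an impossibility theorem. With unrestricted message sets, one can make every unwanted message dominated by an endless chain of better ones~\citep{Jackson92}.

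\section{Main Technical Lemma}\label{sec:lemma}

Take parameters $a\in[0,1/2]$, $0<\rho\le1-a(1-\gamma)$ and $R\ge0$. Let $\varphi(w)=\max\{\rho-aw,R\}$, and let $w$ be the solution on $[1,H]$ of
\[
\beta\,w'(\beta)=\varphi(w(\beta)),\qquad w(1)=0 .
\]
Since $\varphi$ is Lipschitz and $\varphi(0)>0$, the solution is unique and strictly increasing. Define
\[
U(\beta)=\beta w(\beta),\qquad
F(\beta)=U'(\beta)=\max\{\rho+(1-a)w(\beta),\ R+w(\beta)\},\qquad
G(t)=\frac{\rho t}{a+(1-a)t}.
\]
The function $F$ is positive and strictly increasing, and $G(t)\le G(H)\le1$ on $[1,H]$. We call $(a,\rho,R)$ \emph{admissible} if $F(H)\le1$. For $1\le t\le\beta\le H$, put
\[
X(\beta;t)=\max\{G(t),F(\beta)\},\qquad
P(\beta;t)=\beta X(\beta;t)-\int_t^\beta X(z;t)\,dz .
\]

\xhdr{The auction $\A(a,\rho,R)$.}
Consider one auction and drop the index $j$.
\begin{enumerate}
\item Bids below $\sigma_i$ are discarded, and bids above $H\sigma_i$ are lowered to $H\sigma_i$. The remaining bids $b_i$ are ranked, with ties broken uniformly at random. Let $\hat b_k$ be the $k$-th highest, or $0$ if there is none.
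\item For each \emph{layer} $k\le s$, let $d_k=\pos_k-\pos_{k+1}$. Each bidder $i$ among the top $k$ has
\[
\beta=b_i/\sigma_i,\qquad t=\max\{1,\hat b_{k+1}/\sigma_i\}.
\]
From this layer she receives allocation $d_kX(\beta;t)$ and is charged $d_k\sigma_iP(\beta;t)$.
\end{enumerate}
The bidder of rank $k\le s$ receives at most $d_k+\dots+d_s=\pos_k$ in total. Her allocation is therefore implemented by showing her ad in slot $k$ with a suitable probability.

The auction is truthful for utility maximizers. Indeed, while a bidder is among the top $k$, her threshold $t$ does not depend on her own bid. Hence each layer has a nondecreasing allocation $y(b)$ and the payment $b\,y(b)-\int_0^by$, which is a truthful rule~\citep{Myerson81}.

\begin{lemma}\label{lem:main}
Let $(a,\rho,R)$ be admissible. Consider one auction in which every participant has a value $v_i\in[\sigma_i,H\sigma_i]$ and bids at least $v_i$. Then $\A(a,\rho,R)$ satisfies
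\[
a\,\wel+(1-a)\,\rev\ge\rho\,\wel(\opt)\qquad\text{and}\qquad\rev\ge R\,\wel(\opt).
\]
\end{lemma}

\xhdr{Proof Sketch.}
The rule $F$ makes a winner's contribution to $a\wel+(1-a)\rev$ at least $\rho$ times her own value. The floor $G$ makes it at least $\rho$ times the value of anyone she displaces. The floor might also increase her surplus and spoil the first property. The key inequality $G(t)(\beta-t)\le U(\beta)$ shows that it does not. The full proof is in Appendix~\ref{app:lemma}.

\section{Applications in Auctions}\label{sec:apps}

The proofs for this section are in Appendix~\ref{app:apps}.

\begin{lemma}\label{lem:undom}
In $\A(a,\rho,R)$ with admissible parameters, every profile in $\Theta$ has $b_{i,j}\ge v_{i,j}$ for all $i$ and $j$.
\end{lemma}

The ROS constraints give $\rev\le\wel$. Summing Lemma~\ref{lem:main} over the auctions therefore yields the following.

\begin{theorem}\label{thm:upper}
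If $(a,\rho,R)$ is admissible, then $\A(a,\rho,R)$ guarantees $(\rho,R)$.
\end{theorem}

The auction allows a continuum of bids, but little is lost on a grid.

\begin{lemma}\label{lem:grid}
If $(a,\rho,R)$ is admissible and $\theta<1$, then some finite anonymous format guarantees $(\theta\rho,\theta R)$.
\end{lemma}

Now take $a$ as in~\eqref{eq:J}. Separating variables gives $\int_0^{w(H)}dw/\varphi(w)=\ln H$, and $F(H)\le1$ is equivalent to $w(H)\le\bar w$. So the parameters are admissible exactly when $J(\rho,R)\ge\ln H$. This proves Theorem~\ref{thm:main}(i). Two choices of parameters deserve separate statements.

\begin{corollary}\label{cor:wel}
There is a unique $a\in(0,1/2)$ for which $\rho^*=1-a(1-\gamma)$ satisfies $\rho^*-a=(1-a)\rho^*\gamma^a$. With $R^*=\rho^*\gamma^a$, the auction $\A(a,\rho^*,R^*)$ guarantees $(\rho^*,R^*)$, and \eqref{eq:improve} holds. Moreover, $J(\rho,R)<\ln H$ if $\rho>\rho^*$, or if $\rho=\rho^*$ and $R>R^*$.
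\end{corollary}

\begin{corollary}\label{cor:rev}
For $R=1/(1+\ln(1/\gamma))$, the auction $\A(0,R,R)$ guarantees $(R,R)$.
\end{corollary}

\section{Matching Lower Bounds}\label{sec:lower}

Fix a finite anonymous format. In an auction with one slot of normalizer $1$ and one participant of signal $1$, it offers a finite menu of pairs $(x,p)$. Let $u(v)$ be the maximum of $vx-p$ over the menu. Let $x^*(v)$ be the largest $x$ among the maximizers. Then $u$ is nonnegative, convex and piecewise linear, with right derivative $x^*$. A guarantee on all instances constrains this menu.

\begin{lemma}\label{lem:menu}
If the format guarantees $(\rho,R)$, then for every $v\in(1,H]$,
\begin{align}
x^*(v)&\ge R+\frac{u(v)}{v},\label{eq:menuR}\\
x^*(v)&\ge\rho+\frac{\rho-\gamma}{1-\gamma}\cdot\frac{u(v)}{v}\qquad\text{provided }\rho>\gamma.\label{eq:menuW}
\end{align}
\end{lemma}

\xhdr{Proof Sketch.}
Inequality~\eqref{eq:menuR} comes from a single utility maximizer. For~\eqref{eq:menuW}, bidders earn the surplus $u(v)$ in uncontested auctions. They spend it in crowded auctions, where their value is about $1$ and they block a rival of value $H$. Each such auction costs them at most about $H-1$, and the resulting welfare ratio gives~\eqref{eq:menuW}.

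These bidders are cautious in some auctions and aggressive in others, so their strategies might well be dominated. To prevent this we add a negligible number of auctions that are shared by very many bidders. There a bidder's actual stake is tiny, but against other possible bids she would need all of her surplus. Appendix~\ref{app:lower} has the full proof.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Suppose that the format guarantees $(\rho,R)$, and let $\tilde w(v)=u(v)/v\in[0,1]$. With $a$ as in~\eqref{eq:J} we have $\frac{\rho-\gamma}{1-\gamma}=1-a$. By Lemma~\ref{lem:menu}, at all but finitely many $v\in(1,H)$,
\[
v\,\tilde w'(v)=x^*(v)-\tilde w(v)\ge\varphi(\tilde w(v))>0 .
\]
The same lemma and $x^*(H)\le1$ give $\tilde w(H)\le\bar w$. Hence
\[
\ln H\le\int_{\tilde w(1)}^{\tilde w(H)}\frac{dw}{\varphi(w)}\le J(\rho,R).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:det}
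If a finite anonymous format guarantees $(\rho,R)$, then $R\le1/(1+\ln(1/\gamma))$. If its allocation is deterministic whenever there is only one participant, then $\rho\le(1+\gamma)/2$ and $R\le\gamma$.
\end{corollary}

\begin{proof}
Inequality~\eqref{eq:menuR} gives $v\tilde w'(v)\ge R$, so $1\ge R+\tilde w(H)\ge R(1+\ln H)$. In the deterministic case, if $R>0$ or $\rho>\gamma$, Lemma~\ref{lem:menu} forces $x^*=1$ on $(1,H]$. Then $u(H)/H\ge1-\gamma$, and the two inequalities at $v=H$ give $1\ge R+1-\gamma$ and $1\ge2\rho-\gamma$.
\end{proof}

\section{Conclusion}

We have found the best welfare guarantee and the best revenue guarantee that $\gamma$-accurate signals allow under undominated bids. We have also found the exact trade-off between them for welfare guarantees of at least $(1+\gamma)/2$. We have not determined the trade-off for smaller welfare guarantees, apart from its revenue-optimal end. Our impossibility theorem assumes anonymity, uses many bidders, and uses undominated profiles that need not be equilibria. The optimal guarantees for few bidders, and for equilibria alone, remain open.

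\appendix

\section{Missing Proofs of Section~\ref{sec:lemma}}\label{app:lemma}

We first show that competition never increases a winner's utility.

\begin{lemma}\label{lem:key}
For $1\le t\le\beta\le H$ we have $\int_t^\beta X(z;t)\,dz\le U(\beta)$.
\end{lemma}

\begin{proof}
Since $a\le1/2$ and $w\ge0$, we have $\varphi(w)\ge\rho-w/2$. Hence
\[
(\sqrt\beta\,w)'=\frac{w/2+\varphi(w)}{\sqrt\beta}\ge\frac{\rho}{\sqrt\beta},
\]
and integrating gives $U(\beta)\ge2\rho(\beta-\sqrt\beta)$. Also $G(t)\le2\rho t/(1+t)$, because $a\le1/2$ and $t\ge1$. Finally,
\[
(1+t)(\beta-\sqrt\beta)-t(\beta-t)=(\sqrt\beta-t)^2+(t-1)\sqrt\beta\ge0 .
\]
Together these give $G(t)(\beta-t)\le U(\beta)$ whenever $1\le t\le\beta\le H$.

Since $F$ is increasing, there is $\beta_1\in[t,\beta]$ such that $X(\cdot\,;t)$ equals $G(t)$ on $[t,\beta_1)$ and $F$ on $(\beta_1,\beta]$. The integral is then $G(t)(\beta_1-t)+U(\beta)-U(\beta_1)\le U(\beta)$.
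\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Bids are still at least the values after they are capped. Fix a ranking and a layer $k$, and consider a bidder $i$ among the top $k$. Write $X=X(\beta;t)$, $P=P(\beta;t)$ and $z=v_i/\sigma_i\in[1,\beta]$. From $X\ge F(\beta)$ and Lemma~\ref{lem:key},
\[
P\ge\beta F(\beta)-U(\beta)\ge R\beta,\qquad
a\beta X+(1-a)P\ge\beta F(\beta)-(1-a)U(\beta)\ge\rho\beta .
\]
Multiplying the second inequality by $z/\beta\le1$ and using $P\ge0$ gives $azX+(1-a)P\ge\rho z$. Monotonicity of $X$ gives $P\ge tX$, so also
\[
azX+(1-a)P\ge(a+(1-a)t)\,G(t)=\rho t .
\]
Now multiply by $\sigma_i$. Per unit of $d_k$, bidder $i$ contributes at least $\rho\max\{v_i,\hat b_{k+1}\}$ to $a\wel+(1-a)\rev$, and at least $Rb_i$ to $\rev$.

Let $T_k$ be the set of the top $k$ participants by bid and $O_k$ the set of the top $k$ by value. Both contain all participants if there are fewer than $k$. Each $o\in O_k\setminus T_k$ has $v_o\le b_o\le\hat b_{k+1}$, and $|O_k\setminus T_k|=|T_k\setminus O_k|$. Therefore
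\[
\sum_{i\in T_k}\max\{v_i,\hat b_{k+1}\}\ge\sum_{o\in O_k}v_o,
\qquad
\sum_{i\in T_k}b_i\ge\sum_{o\in O_k}b_o\ge\sum_{o\in O_k}v_o .
\]
Since $\wel(\opt)=\sum_kd_k\sum_{o\in O_k}v_o$, summing over the layers proves both claims.
\end{proof}

\section{Missing Proofs of Section~\ref{sec:apps}}\label{app:apps}

\begin{proof}[Proof of Lemma~\ref{lem:undom}]
Suppose that a profile in $\Theta$ has $b_{i,j}<v_{i,j}$, and raise this one bid to $v_{i,j}$. Against any bids of the others, bidder $i$'s value does not fall, by monotonicity, and her surplus does not fall, by truthfulness. Her objective is $(1-\lambda_i)\wel_i+\lambda_i(\wel_i-\rev_i)$, so her payoff does not fall.

For a strict improvement, let the others bid zero in auction $j$ and keep their actual bids elsewhere. Since $G(1)=\rho\le F(1)$, the new bid earns the surplus $\pos_{j,1}\,\sigma_{i,j}\,U(v_{i,j}/\sigma_{i,j})$ in auction $j$. By truthfulness and Lemma~\ref{lem:key}, no bid earns more in auction $j$ against any competition. Her actual outcome was feasible, so this outcome is feasible too. As $F$ is positive and strictly increasing and $v_{i,j}>\sigma_{i,j}$, the new bid gives strictly more value and strictly more surplus than the old one against these bids. So the old bid vector is dominated, a contradiction.
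\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:grid}]
Let $r>1$ be a root of $H$ of large integer order. Allow only $\bot$ and the bids $\sigma_{i,j}\cdot\{1,r,r^2,\dots,H\}$. With probability $1-\eps$, run $\A(a,\rho,R)$. With probability $\eps$, run it on one uniformly random participant alone. This format is finite and anonymous. It is truthful for values on the grid, and a bidder's allocation is strictly increasing in her bid.

Let $b'$ be the largest grid point below $v_{i,j}$, so that $b'\ge v_{i,j}/r$. Replacing $\bot$ or a lower bid by $b'$ raises the allocation by some $\Delta>0$ and the payment by at most $b'\Delta<v_{i,j}\Delta$. This raises both value and surplus against all bids of the others, including the actual ones. Hence every profile in $\Theta$ has $b_{i,j}\ge b'$. Apply Lemma~\ref{lem:main} to the values $\min\{v_{i,j},b_{i,j}\}\ge v_{i,j}/r$. This gives the guarantee $\frac{1-\eps}{r}(\rho,R)$.
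\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wel}]
As $\rho$ increases, $\bar w$ decreases and $\rho-aw$ increases. So $J(\rho,0)$ is continuous and strictly decreasing, and $J(1,0)=0$. For $\rho<1$, integration gives
\[
J(\rho,0)=\frac1a\ln\frac{(1-a)\rho}{\rho-a}.
\]
At $\rho=\frac{1+\gamma}{2}$ this equals $2\ln\frac{1+\gamma}{2\gamma}>\ln H$. Hence $J(\rho,0)=\ln H$ has a unique root $\rho^*$, it corresponds to some $a\in(0,1/2)$, and the equation is the one stated.

At this root and $R=0$ we have
\[
1-\bar w=\rho^*-a\bar w=\frac{\rho^*-a}{1-a}=R^* .
\]
Raising $R$ from $0$ to $R^*$ therefore changes neither $\bar w$ nor the integrand. Raising it further decreases $\bar w$. Since $J$ is nonincreasing in $R$, this proves the guarantee and the last claim.

For~\eqref{eq:improve}, use $a<1/2<\rho^*$. First, $R^*>\sqrt\gamma/2$. Next, $\rho^*-a>\sqrt\gamma/4$ and $\rho^*+a>1$ give $\rho^*>1/2+\sqrt\gamma/8$. Finally, the weighted AM--GM inequality gives $\rho^*=(1-a)+a\gamma\ge\gamma^a$, so $R^*\ge\gamma^{2a}>\gamma$.
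\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rev}]
Here $w(\beta)=R\ln\beta$ and $F(H)=R(1+\ln H)=1$, so Theorem~\ref{thm:upper} applies.
\end{proof}

\section{Instances with Matching Lower Bounds}\label{app:lower}

We prove Lemma~\ref{lem:menu}. A lone utility maximizer of value $v$ may choose any maximizer of $vx-p$, so the payment $vx^*(v)-u(v)$ is at least $Rv$. This is~\eqref{eq:menuR}. The rest of this appendix proves~\eqref{eq:menuW}, so we assume that $\rho>\gamma$.

All auctions below have one slot of normalizer $1$. Every participant has signal $1$ and a value in $(1,H]$. By anonymity, the participants of an auction with $N$ \emph{seats} share one finite message set. A \emph{belief} $\omega$ is a distribution over the messages of the other $N-1$ seats. Write $x(m,\omega)$ and $p(m,\omega)$ for the expected allocation and payment of the message $m$, extended linearly to mixed messages. We abbreviate $zx(m,\omega)-p(m,\omega)$ to $[zx-p](m,\omega)$.

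Two messages are \emph{equivalent} if they give their sender the same allocation and payment under every belief. A number $z$ is \emph{generic} if, for every $N$, any two inequivalent messages have different values of $[zx-p]$ under some belief. Each such pair excludes at most one $z$, so all but countably many numbers are generic.

A \emph{guest} is a utility maximizer who takes part in only one auction. By finiteness, a guest of value $v$ has an undominated message $m_v$ that equals or dominates $\bot$. This message is always feasible:
\begin{equation}\label{eq:safe}
p(m_v,\omega)\le v\,x(m_v,\omega)\qquad\text{for every belief }\omega .
\end{equation}
A lone guest of value $v'\in(1,v)$ receives allocation at least $\rho$, by the guarantee. So $u(v)\ge\rho(v-v')>0$ for every $v\in(1,H]$.

\subsection{Building undominated profiles}

Fix parameters $1\le\mu\le\Lambda$ and $\alpha\in(0,1]$. A \emph{pool} is a random auction with $N$ seats. Each seat independently draws one of finitely many \emph{classes}, class $c$ having probability $q_c>0$. The occupant has value $v_c$ and draws a message from a distribution $\pi_c$. A class is either a guest class, with $\pi_c=m_{v_c}$, or a \emph{regular} class. Let $Q$ be the resulting distribution of the other $N-1$ messages. Since there is only one slot,
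\begin{equation}\label{eq:share}
x(\pi_c,Q)\le\frac1{Nq_c}.
\end{equation}
Each regular class also has an \emph{alternative belief} $B_c$, which is a given continuous function of $Q$. Its \emph{score} for a message $m$ is
\[
L_c(m)=\alpha\,[\Lambda v_cx-p](m,Q)+(1-\alpha)\,[\mu v_cx-p](m,B_c).
\]
Call $m$ \emph{exposed} for $c$ if it becomes the unique maximizer of the score, up to equivalence, when $(Q,B_c)$ is replaced by some pair of beliefs. The pool is \emph{stable} if each regular $\pi_c$ is supported on exposed maximizers of $L_c$.

\begin{lemma}\label{lem:stable}
If $(\alpha\Lambda+(1-\alpha)\mu)v_c$ is generic for every regular class, then the distributions $\pi_c$ can be chosen to make the pool stable.
\end{lemma}

\begin{proof}
The scores of two inequivalent messages are affine functions of the pair of beliefs. They are different functions, as genericity shows when the two beliefs are equal. Hence the maximizer is unique up to equivalence on a dense set of pairs. By continuity and finiteness, every pair has an exposed maximizer. Map $(\pi_c)$ to the set of tuples of distributions supported on exposed maximizers. This correspondence has nonempty convex values and a closed graph, so it has a fixed point by Kakutani's theorem.
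\end{proof}

For a pool, let $W$ be the expected welfare and $O$ the expected highest value. The total surpluses of the regular seats under the actual and the alternative beliefs are
\[
S=\sum_{c\text{ regular}}Nq_c\,[v_cx-p](\pi_c,Q),\qquad
S^B=\sum_{c\text{ regular}}Nq_c\,[v_cx-p](\pi_c,B_c).
\]
In the next lemma, sums run over pools.

\begin{lemma}\label{lem:market}
Take finitely many stable pools with the same $\alpha,\mu,\Lambda$, and give each a rate $r>0$. Suppose that $\sum rS>0$. If $\alpha<1$, suppose also that $\sum rS^B=0$ and that some pool has $S^B\ne0$. Then $\sum rW\ge\rho\sum rO$.
\end{lemma}

\begin{proof}
\emph{Breaking ties.} For each regular class $c$ and each $m$ in the support of $\pi_c$, move $(Q,B_c)$ a fraction $\eps$ of the way to a pair that exposes $m$. Call the result $(A_{c,m},B_{c,m})$. Under this pair, $m$ beats every inequivalent message in score by at least some $g>0$. The total surpluses change by $O(\eps)$. If $\alpha<1$, change the rate of a pool with $S^B\neq0$ by $O(\eps)$ so that the total surplus under the beliefs $B_{c,m}$ is exactly zero. For small $\eps$, the total surpluses under $Q$ and under the $A_{c,m}$ are still positive. It suffices to prove the claim for the new rates and then let $\eps\to0$.

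\emph{The instance.} Take as many \emph{regular bidders} as the largest pool has seats, each with $\lambda=1/\Lambda$. For large $K$, draw $\lfloor Kr\rfloor$ independent auctions from each pool. Give the regular seats of each auction to distinct regular bidders, uniformly at random, and give each guest seat to a new guest. By the law of large numbers, we can fix a realization in which every regular bidder meets every configuration of classes and messages the expected number of times, up to $o(K)$.

Fix a regular bidder, and let $\mathbf m$ be the vector of messages drawn for her. By finiteness, some undominated vector $\mathbf m'$ equals or dominates $\mathbf m$. We may assume that $\mathbf m'$ agrees with $\mathbf m$ wherever their messages are equivalent, since this does not affect her payoffs. We claim that they differ in only $o(K)$ auctions. For $z\in[1,\Lambda]$, let $D_z$ be the gain in her $z\wel_i-\rev_i$ from using $\mathbf m'$ instead of $\mathbf m$. Always $|D_z|=O(K)$.

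\emph{First test.} Draw the opponents' messages independently in each of her auctions from the corresponding $A_{c,m}$. The surplus of $\mathbf m$ has mean $\Omega(K)$ and variance $O(K)$. So $\mathbf m$ is feasible with probability $1-o(1)$, and then $D_\Lambda\ge0$ by dominance. Hence $\mathbb E_A[D_\Lambda]\ge-o(K)$.

\emph{Second test, if $\alpha<1$.} Fix a small $\zeta>0$, and draw instead from $(1-\zeta)B_{c,m}+\zeta A_{c,m}$. The surplus of $\mathbf m$ now has a positive mean of order $\zeta K$. With probability $1-o(1)$ it lies between $0$ and $O(\zeta K)$. In that event $\mathbf m'$ is also feasible, so $D_1\ge-O(\zeta K)$, and $D_\Lambda\ge0$. Since $D_\mu$ is a convex combination of these two, $D_\mu\ge-O(\zeta K)$. Replacing the mixture by $B_{c,m}$ changes expectations by $O(\zeta K)$. Hence $\mathbb E_B[D_\mu]\ge-O(\zeta K)-o(K)$.

The quantity $\alpha\,\mathbb E_A[D_\Lambda]+(1-\alpha)\,\mathbb E_B[D_\mu]$ is the total change in score. It is at most $-g$ times the number of auctions in which the two vectors differ. As $\zeta$ is arbitrary, this number is $o(K)$.

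\emph{Conclusion.} Let every regular bidder switch to her $\mathbf m'$. There is a fixed number of them, so only $o(K)$ auctions change. Each regular bidder still has positive surplus, because $\sum rS>0$, and the guests are feasible by~\eqref{eq:safe}. The profile is thus in $\Theta$. Its welfare is $K\sum rW+o(K)$ and the optimum is $K\sum rO+o(K)$. The guarantee gives the claim.
\end{proof}

\subsection{Three pools}

From now on, $o(1)$ refers to $N\to\infty$ with all other parameters fixed. The message $m_H$ is the guest message for $N$ seats. Fix a generic $v^\circ\in(1,\rho H)$, which exists because $\rho>\gamma$. The first pool provides a belief under which only high values can profit.

\begin{lemma}\label{lem:live}
There is $c^\circ>0$ such that, for all large $N$, some belief $\omega^\circ$ satisfies
\[
\max_m\,[v^\circ x-p](m,\omega^\circ)=o(1)\qquad\text{and}\qquad x(m_H,\omega^\circ)\ge c^\circ .
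\]
\end{lemma}

\begin{proof}
Take $\alpha=\mu=\Lambda=1$, and choose $\nu$ with $\rho(1-e^{-\nu})H>v^\circ$. Form a stable pool whose seats are guests of value $H$ with probability $\nu/N$, and regular with value $v^\circ$ otherwise. Let $\omega^\circ=Q$. The maximum score is nonnegative because of $\bot$, and it is at most $v^\circ/(N-\nu)$ by~\eqref{eq:share}. This gives the first claim and also $S\ge0$.

Add a stable one-seat pool with regular value $v^\circ$, whose surplus is $u(v^\circ)>0$. Apply Lemma~\ref{lem:market} and let the rate of the one-seat pool tend to zero. For the first pool we obtain
\[
v^\circ+\nu H\,x(m_H,Q)\ge W\ge\rho O\ge\rho(1-e^{-\nu})H ,
\]
which gives the second claim.
\end{proof}

For the other two pools, let $\Lambda=H$ and $\mu=1+\delta$, where $\delta>0$ and $\mu^2\le v^\circ$. Choose values $\mu=v_0<v_1<\dots<v_h=H$ with
\begin{equation}\label{eq:grid}
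2\mu(v_\ell-v_{\ell-1})\le\delta v_\ell\qquad(1\le\ell\le h).
\end{equation}
Let $\alpha\in(0,1/2]$ be such that all the numbers $(\alpha H+(1-\alpha)\mu)v_\ell$ are generic. This excludes only countably many $\alpha$.

In the second pool, regular bidders of low value block the guests of high value.

\begin{lemma}\label{lem:contest}
For every $\eps>0$ there is a stable pool with
\[
W\le\mu+\eps,\qquad O\ge H-\eps,\qquad S\ge-\mu(H-1)-\eps,\qquad |S^B|\le2\alpha\mu H+\eps .
\]
\end{lemma}

\begin{proof}
By anonymity, a mixed message receives allocation at most $1/N$ when all other seats use it independently. By the minimax theorem, there is a single belief $Z$ with $x(m,Z)\le1/N$ for every message $m$.

Let a seat be a guest of value $H$ with probability $\nu/N$, regular with value $\mu$ with probability $n/N$, and a guest of value $\mu$ otherwise. The regular class has the alternative belief $Z$, so its score is
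\[
L(m)=\alpha\,[\mu Hx-p](m,Q)+(1-\alpha)\,[\mu^2x-p](m,Z).
\]
Let $\pi$ be its distribution in a stable pool. Then $n\,x(\pi,Q)\le1$, and $L(\pi)\ge L(\bot)=0$ gives
\[
\alpha\,p(\pi,Q)+(1-\alpha)\,p(\pi,Z)\le\alpha\mu H\,x(\pi,Q)+o(1).
\]
Payments are nonnegative, so this bounds each of the two payments separately. Hence
\[
S=n\,[\mu x-p](\pi,Q)\ge-\mu(H-1)-o(1),\qquad
-2\alpha\mu H-o(1)\le S^B\le o(1).
\]
By~\eqref{eq:safe}, $L(m_H)\ge\alpha\delta H\,x(m_H,Q)-H/N$. On the other hand, $L(m_H)\le L(\pi)\le\alpha\mu H/n+\mu^2/N$. So $x(m_H,Q)\le\mu/(\delta n)+o(1)$, and
\[
W\le\mu+\frac{\nu H\mu}{\delta n}+o(1),\qquad O\ge(1-e^{-\nu})H .
\]
Choose $\nu$, then $n$, then $N$ sufficiently large.
\end{proof}

The third pool has a large deficit under the alternative beliefs and a much smaller one in fact. Its classes vary in two ways. A range of values ensures that some class overpays. A range of weights on $Q$ prevents the format from collecting much through entry fees or penalties.

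\begin{lemma}\label{lem:gadget}
For every $\eps>0$ there is a stable pool with $S^B\le-1/\eps$ and $S\ge-\eps\,|S^B|$.
\end{lemma}

\begin{proof}
All classes are regular and are indexed by $c=(\ell,k)$, where $0\le\ell\le h$ and $1\le k\le M$. Class $(\ell,k)$ has value $v_\ell$, probability $2^{k-\ell}/C$ for a normalizing constant $C$, and alternative belief
\[
B_{\ell,k}=2^{-k}\omega^\circ+(1-2^{-k})Q .
\]
Take a stable pool. After division by $(1-\alpha)2^{-k}$, the score of this class is
\begin{equation}\label{eq:score}
[\mu v_\ell x-p](m,\omega^\circ)-\kappa_k\,p(m,Q)+\kappa'_{\ell,k}\,x(m,Q),
\qquad\kappa_k=\frac{2^k}{1-\alpha}-1 .
\end{equation}
Here $\kappa'_{\ell,k}\ge\kappa_kv_\ell$ does not depend on $N$. Note that $\kappa_1\ge1$, $\kappa_k-\kappa_{k-1}\ge2^{k-1}$ and $\kappa_k\le2^{k+1}$. Define
\[
\xi_c=x(\pi_c,\omega^\circ),\qquad
e_c=p(\pi_c,Q),\qquad
V_c=[\mu v_\ell x-p](\pi_c,\omega^\circ)-\kappa_ke_c .
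\]
By~\eqref{eq:share}, the maximum of~\eqref{eq:score} is $V_c+o(1)$. We compare it with the scores of other messages. Up to additive errors $o(1)$,
\begin{align}
V_{\ell,k}&\ge0, \label{eq:g1}\\
V_{h,k}&\ge\delta Hc^\circ, \label{eq:g2}\\
V_{0,k}&\le0, \label{eq:g3}\\
V_{\ell,k}-V_{\ell-1,k}&\le\tfrac12\delta v_\ell\,\xi_{\ell,k}\qquad(\ell\ge1), \label{eq:g4}\\
2^{k-1}e_{\ell,k}&\le V_{\ell,k-1}-V_{\ell,k},\qquad\text{where }V_{\ell,0}:=\mu H. \label{eq:g5}
\end{align}
For~\eqref{eq:g1}, compare with $\bot$. For~\eqref{eq:g2}, compare with $m_H$ and use~\eqref{eq:safe} and Lemma~\ref{lem:live}. Inequality~\eqref{eq:g3} follows from that lemma and $\mu v_0\le v^\circ$. For~\eqref{eq:g4}, let class $(\ell-1,k)$ use $\pi_{\ell,k}$ and apply~\eqref{eq:grid}. For~\eqref{eq:g5} with $k\ge2$, let class $(\ell,k-1)$ use $\pi_{\ell,k}$. The case $k=1$ follows from the definition of $V_{\ell,1}$.

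Summing~\eqref{eq:g5} over $k$ and using~\eqref{eq:g1} gives $\sum_k2^{k-1}e_{\ell,k}\le\mu H+o(1)$. Therefore
\begin{equation}\label{eq:fees}
\sum_{\ell,k}2^{k-\ell}e_{\ell,k}\le4\mu H+o(1),
\qquad\text{so}\qquad
S\ge-\frac NC\big(4\mu H+o(1)\big).
\end{equation}
By~\eqref{eq:g4}, $V_{\ell,k}-\delta v_\ell\xi_{\ell,k}\le2V_{\ell-1,k}-V_{\ell,k}+o(1)$ for $\ell\ge1$. The following sum therefore telescopes, and \eqref{eq:g2} and \eqref{eq:g3} give
\begin{equation}\label{eq:tele}
\sum_{\ell=0}^h2^{-\ell}\big(V_{\ell,k}-\delta v_\ell\xi_{\ell,k}\big)
\le2V_{0,k}-2^{-h}V_{h,k}+o(1)\le-2^{-h}\delta Hc^\circ+o(1).
\end{equation}
Since $[v_\ell x-p](\pi_c,Q)\le o(1)$ by~\eqref{eq:share}, we have
\[
[v_\ell x-p](\pi_c,B_c)\le2^{-k}\big(V_c-\delta v_\ell\xi_c+\kappa_ke_c\big)+o(1).
\]
Multiply by $Nq_c$, sum over the classes, and use \eqref{eq:fees}, \eqref{eq:tele} and $\kappa_k\le2^{k+1}$:
\[
S^B\le-\frac NC\Big(M2^{-h}\delta Hc^\circ-8\mu H-o(1)\Big).
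\]
Comparing with~\eqref{eq:fees}, both claims hold if we choose first $M$ and then $N$ sufficiently large.
\end{proof}

\subsection{Proof of inequality~\eqref{eq:menuW}}

Fix $v\in(1,H]$ and $0<\tau<u(v)/(H-1)$. Let $d=u(v)-\tau(H-1)>0$. Take $\delta$, $\alpha$ and $\eps$ small, with $\alpha$ also chosen so that $z=(\alpha H+(1-\alpha)\mu)v$ is generic. We combine three stable pools.

\begin{enumerate}
\item A one-seat pool with regular value $v$, at rate $1$. Its score is $zx-p$, with $z$ slightly larger than $v$. Since the menu is finite, every maximizer has allocation $x^*(v)$ and surplus $u(v)$ once $\delta$ and $\alpha$ are small enough. So $W=vx^*(v)$, $O=v$ and $S=S^B=u(v)>0$.
\item The pool of Lemma~\ref{lem:contest}, at rate $\tau$. For small $\delta,\alpha,\eps$, the first two pools together have $\sum rS\ge d/2$ and $0<\sum rS^B\le2u(v)$.
\item The pool of Lemma~\ref{lem:gadget}, at the rate that makes $\sum rS^B=0$. This rate is at most $2\eps u(v)$. The pool lowers $\sum rS$ by at most $2\eps u(v)$, which is less than $d/2$ for small $\eps$.
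\end{enumerate}

Lemma~\ref{lem:market} applies. The third pool has $W\le H$ and $O\ge0$, so
\[
vx^*(v)+\tau(\mu+\eps)+2\eps u(v)H\ \ge\ \rho\big(v+\tau(H-\eps)\big).
\]
Let $\eps\to0$, $\mu\to1$ and $\tau\to u(v)/(H-1)$. We obtain
\[
x^*(v)\ge\rho+\frac{\rho H-1}{H-1}\cdot\frac{u(v)}{v}=\rho+\frac{\rho-\gamma}{1-\gamma}\cdot\frac{u(v)}{v}.
\]
This completes the proof of Lemma~\ref{lem:menu}. \qed

\end{document}
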